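# Global descent for the twisted trace formula by way of regular elements

Claude

*Autonomous unpublished manuscript*

## Introduction

We give a shorter proof of the main theorem of Waldspurger's article [VII], its theorem 3.3. The data are a triple $(G,\tilde G,\mathbf a)$ over a number field $F$, a parameter $\mathcal X\in\mathbf{Stab}(\tilde G(F))$ and a finite set of places $V\supset S(\mathcal X)$.

**Theorem.** *Under the induction hypotheses of* [VI] 5.8, *and for $\mathcal X$ not exceptional,*
$$A^{\tilde G}(V,\mathcal X,\omega)=\sum_{\mathbf G'\in\mathcal E(\tilde G,\mathbf a,V)}\ \sum_{\mathcal X'\mapsto\mathcal X}i(\tilde G,\tilde G')\,\mathrm{transfer}\big(\underline{SA}^{\mathbf G'}(V,\mathcal X')\big).$$

These are the hypotheses of [VII]. They serve only to supply an identity of non-standard endoscopy; see 2.2.

After descent, both sides consist of the same stable unipotent distributions, applied to two families of functions $\Phi_L$ and $\Psi_L$. The index $L$ is a subgroup of the semidirect product of the Weyl and Galois groups. Sections 6 and 7 of [VII] compare these functions by computing all their coefficients in the cohomology of complexes of tores.

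We evaluate them instead at a rational regular elliptic point $X$ of a Cartan subalgebra. The Kottwitz–Shelstad stabilization of one strongly regular class gives a linear relation among the numbers $\Phi_L(X)-\Psi_L(X)$. It involves exactly those $L$ that contain the Galois action attached to $X$. By Hilbert's irreducibility theorem these relations form a triangular system, so $\Phi_L=\Psi_L$. No obstruction attached to a singular class has to be defined, and the value of the constant in $i(\tilde G,\tilde G')$ is never needed.

Sections 1 and 2 set up the parameters and state the theorem. Section 3 passes to simply connected covers, section 4 treats transfer factors, and section 5 carries out the descent. The new argument is in section 6. Section 7 deduces from it the invariance of stable unipotent coefficients under covering, which has a separate proof in [VII], and then the theorem.

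We take definitions from [VII], but none of its results. Like [VII], we use Arthur's theorem on unipotent terms, the local descent of transfer factors [W1], and the foundations in [I], [III], [V] and [VI]. We also use the stabilization of strongly regular elliptic terms ([KS], [Lab]) and the ordinary fundamental lemma.

The strategy of global descent is Arthur's [A2]. It is followed in [VII], with Labesse's cohomological methods, and in [Li] for metaplectic groups. Our preparatory statements 1.3–1.5, 3, 4.3 and 5.2 are versions of statements in [VII], reproved here with largely the same ideas. Lemma 4.3 goes back to [K2] 7.5, and a product formula like that of 4.1 appears in [VII] 6.9–6.10. Testing a local identity on rational regular elements is a familiar device; see [W3].

## 1. Parameters and conjugacy classes

### 1.1 Notation and measures

The notation is that of [I] and [VI]. Put $\Gamma=\Gamma_F$ and $\mathbb A=\mathbb A_F$, and let $\omega$ be the automorphic character attached to $\mathbf a$. The set $V$ contains $V_{ram}$, and hyperspecial $K_v,\tilde K_v$ are fixed outside $V$. Orbital integrals $I^{\tilde G}(\gamma,\omega,f)$ are taken modulo the connected centralizer $G_\gamma$. They and the stable integrals $S^{\tilde G}(\gamma,f)$ include the square root of the Weyl discriminant.

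Let $R$ be a connected reductive $F$-group and $\pi:R_{SC}\to R$ the natural map. Give $R(\mathbb A)$ its Tamagawa measure. Put $[R]=\mathfrak A_RR(F)\backslash R(\mathbb A)$, of volume $\tau'(R)$. Thus $\tau'(R)$ is the Tamagawa number
$$\tau(R)=|\pi_0(Z(\hat R)^\Gamma)|\,|\ker^1(F,Z(\hat R))|^{-1}$$
divided by the covolume of $\mathrm{Hom}(X^*(R)^\Gamma,\mathbb Z)$ in $\mathfrak A_R$. If $R$ is unramified outside $V$, we give volume 1 to the hyperspecial subgroups there. This fixes a measure on $R(F_V)$.

These measures, and $\tau'$, are multiplicative in central extensions by induced tori [Oe]. The measures are also locally preserved by a central isogeny whose degree is a unit outside $V$. Indeed, such an isogeny identifies gauge forms, $L$-factors and integral Lie algebras, and isogenous connected groups over a finite field have the same order. This covers every isogeny below, because the orders of the Weyl group and of $\theta$ are units outside $V_{ram}$.

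Measures on maximal tori are matched through their Lie algebras, with central tori carrying the measures just defined. In particular, for $x$ regular and near 1,
$$S^{R_{SC}}(x,\varphi\circ\pi)=S^R(\pi(x),\varphi).\tag{1}$$

### 1.2 Parameters

Let $T^*$ be the abstract torus of $G$. Put
$$\mathsf W=W^\theta,\qquad \bar T=T^{*,\theta,0},\qquad \mathcal T=(T^*/(1-\theta)T^*)\times_{\mathcal Z(G)}\mathcal Z(\tilde G).$$
The group $\mathsf W\rtimes\Gamma$ acts on $\bar T$ and $\mathcal T$. For a subgroup $L$, put $W_L=L\cap\mathsf W$. Call $L$ *elliptic* if its fixed space in $X_*(\bar T)\otimes\mathbb R$ is $\mathcal A_{\tilde G}$.

A *frame* is a triple $b=(\eta_b,B,T)$, where $\eta_b\in\tilde G$ preserves the Borel pair $(B,T)$. It determines an isomorphism $\iota_b:T^*\to T$. Writing $\eta_b=\nu e$, with $\nu\in T$ and $e$ preserving a pinning, gives an invariant $\mu(b)\in\mathcal T$.

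The group $G$ acts on frames on the right by conjugation. The group $\mathsf W\rtimes\Gamma$ acts on the left: $\Gamma$ acts naturally, and $w\in\mathsf W$ changes only $B$, so that $\iota_{wb}=\iota_bw^{-1}$. By [I] 1.3 and 1.8:

(1) The map $b\mapsto\mu(b)$ is equivariant. Its fibres are the $G$-orbits, and the stabilizer of $b$ is $T^\theta$. The frames with a given $\eta$ form one orbit under $\mathsf W\times G_\eta$.

For $\mu=\mu(b)$, let $W(\mu)=\{w:wb\in bG_{\eta_b}\}$. This is the Weyl group of $G_{\eta_b}$.

A *parameter* is a pair $(\mu,\Lambda)$, where $\Lambda\subset\mathsf W\rtimes\Gamma$ is open, fixes $\mu$, maps onto $\Gamma$, and satisfies $W_\Lambda=W(\mu)$. The elements of $\Lambda$ preserving the positive roots of $G_{\eta_b}$ form the graph of a cocycle, the $\omega_{\bar G}$ of [VII] 1.1. So $\mathbf{Stab}(\tilde G(F))$ is the set of $\mathsf W$-orbits of parameters. The cocycle defines a quasi-split $F$-form $\bar G$ of $G_{\eta_b}$.

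We fix a representative $(\mu,\Lambda)$ of $\mathcal X$ and write $n(\mathcal X)$ for the order of its stabilizer in $\mathsf W$. The class $\mathcal X$ is elliptic when $\Lambda$ is.

### 1.3 Two homogeneous spaces

Let $\mathbf D$ be the variety of orbits $d=bG_{\eta_b}$ with $\mu(b)=\mu$. Write $\eta_d=\eta_b$ and $G_d=G_{\eta_b}$. Then $\mathbf D$ is homogeneous under $G$, with stabilizers $I_d=T^\theta G_d=Z(G)^\theta G_d$. The action of $\Lambda/W_\Lambda=\Gamma$ defines it over $F$.

Let $\eta\in\tilde G(F)$ be semisimple and let $b$ be a frame above it. Its parameter consists of $\mu(b)$ and the stabilizer of $bG_\eta$ in $\mathsf W\rtimes\Gamma$. The elements of parameter $\mathcal X$ are therefore the $\eta_d$ with $d\in\mathbf D(F)$. They form one stable class, or the empty set.

By 1.2(1), the stabilizer of $(\mu,\Lambda)$ modulo $W_\Lambda$ acts simply transitively on each fibre of $d\mapsto\eta_d$ on $\mathbf D(F)$. The geometric fibre is a torsor under $\Xi_{\eta_d}=Z_G(\eta_d)/I_d$. Hence:

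(1) Each nonempty fibre has $n(\mathcal X)/|W_\Lambda|=|\Xi_{\eta_d}^\Gamma|$ elements.

A *section* of $\Lambda$ is a continuous homomorphism $c:\Gamma\to\Lambda$ lifting the identity. Letting $\Gamma$ act through $c$ gives an $F$-torus $\bar T_c$, and an $F$-structure $\mathbf B_c$ on the frames of invariant $\mu$. There are $F$-morphisms $\mathbf B_c\to\mathbf D$ and
$$\mathbf B_c\times\bar T_c\to\tilde G,\qquad (b,x)\mapsto b(x):=\iota_b(x)\eta_b.$$
The fibre $\mathbf B_{c,d}$ above $d$ is the variety of Borel pairs of $G_d$. For rational $d$, the group $G_d$ is an inner form of $\bar G$. Moreover $\mathbf B_{c,d}$ is the analogue of $\mathbf B_c$ for the untwisted group $G_{d,SC}$ and the parameter of 1.

We give $\mathbf B_c(F_v)$ the measure which is locally that of $\bar T_c(F_v)\backslash G(F_v)$, and similarly for $\mathbf B_{c,d}(F_v)$. For the latter, $G_d$ and $G_{d,SC}$ give the same measure, by 1.1. Integration along the fibres reads
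$$\int_{\mathbf B_c(F_v)}\psi=\sum_{d\in\mathbf D(F_v)/G(F_v)}\frac1{[I_d(F_v):G_d(F_v)]}\int_{G_d(F_v)\backslash G(F_v)}\int_{\mathbf B_{c,d}(F_v)}\psi(bg)\,db\,dg.\tag{2}$$

(3) If $G$ is quasi-split and $\tilde G$ has inner torsion, some $d\in\mathbf D(F)$ has $G_d$ quasi-split. For such a $d$, $\mathbf B_{c,d}(F)\ne\emptyset$ for every $c$.

Indeed, in a quasi-split group every section is realized by a maximal $F$-torus ([K1] corollary 2.2). With inner torsion, a frame of invariant $\mu$ is determined by its Borel pair. Apply this first to $G$ and the section preserving the positive roots of $\bar G$, then to $G_d$ and $c$.

### 1.4 Unramified places

Let $N\alpha$ be the sum of the $\theta$-orbit of a root $\alpha$. A place $v\notin V_{ram}$ lies outside $S(\mathcal X)$ when, for all $\alpha$:

- $N\alpha(\mu)$ is a unit;
- $N\alpha(\mu)-1$ is zero or a unit;
- if $\alpha$ has type 2 or 3, $N\alpha(\mu)+1$ is zero or a unit.

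Let $(B_0,T_0)$ underlie an $F_v$-pinning defining $K_v$. Let $K_v^{nr}$ be the group of integral points over $F_v^{nr}$. Choose $e_0\in\tilde G(F_v^{nr})$ preserving the pinning, with $\tilde K_v\subset K_v^{nr}e_0$ ([I] 6.2).

Say that $\mathcal X$ is *integral at $v$* if $\mu$ comes from $T_0(\bar{\mathfrak o}_v)e_0$ and $\Lambda$ contains the inertia subgroup of $\Gamma$ at $v$. These are conditions (nr3) and (nr4) of [VII]. Put
$$\mathbf D_v^{int}=\{d\in\mathbf D(F_v):\eta_d\in\tilde K_v\}.$$

**Lemma.** *Let $v\notin S(\mathcal X)$.*

*(i) For $d\in\mathbf D_v^{int}$, the group $K_d=K_v\cap G_d(F_v)$ is hyperspecial. For $g\in G(F_v)$, we have $dg\in\mathbf D_v^{int}$ if and only if $g\in G_d(F_v)K_v$.*

*(ii) $\mathbf D_v^{int}\neq\emptyset$ if and only if $\mathcal X$ is integral at $v$.*

*(iii) In that case, $\sum_{d\in\mathbf D_v^{int}/K_v}[I_d(F_v):G_d(F_v)]^{-1}=1$.*

Proof. Let $\eta\in\tilde K_v$ have finite order prime to the residue characteristic $p$, in the sense of [W1] 5.2. Lemmas 5.4–5.6 of [W1] state the following.

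(1) The element $\eta$ is $K_v^{nr}$-conjugate into $T_0(\mathfrak o_v^{nr})e_0$, and $K_v^{nr}\cap G_\eta$ comes from a hyperspecial model of $G_\eta$. If $y^{-1}\eta y\in\tilde K_v$, then $y\in G_\eta K_v^{nr}$. If moreover $y\in G(F_v)$, then $y\in G_\eta(F_v)K_v$.

Take the topological Jordan decomposition $\eta_d=u\eta_{p'}$. The values of $N\alpha$ at $\eta_d$ and $\eta_{p'}$ are congruent. Since $v\notin S(\mathcal X)$, the two connected centralizers have the same roots, so they are equal. Also, $y^{-1}\eta_dy\in\tilde K_v$ implies $y^{-1}\eta_{p'}y\in\tilde K_v$. Hence (1) holds for $\eta_d$, which proves (i).

Let $\mathcal B$ be the set of $K_v^{nr}$-conjugates of the frames $(te_0,B_0,T_0)$, for $t\in T_0(\mathfrak o_v^{nr})$. It is stable under $\mathsf W\rtimes\Gamma_{F_v}$ and fixed pointwise by inertia. Its elements of a given invariant form one $K_v^{nr}$-orbit, because $\pi_0(T_0^\theta)$ has order prime to $p$.

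By (1) and 1.2(1), each $d\in\mathbf D_v^{int}$ contains a frame of $\mathcal B$. Inertia then fixes $d$ and so lies in $\Lambda$. Thus $\mathcal X$ is integral. Conversely, if $\mathcal X$ is integral, then $\mu$ is the invariant of a frame of $\mathcal B$. Apply Lang's theorem to its $K_v^{nr}$-orbit and to a Frobenius element of $\Lambda$. This gives a point of $\mathbf D_v^{int}$ and proves (ii).

Fix such a point $d$ and put $P=I_d/G_d$. This finite abelian Galois module is a quotient of $Z(G)^\theta$ independent of $d$. By (1), $\mathbf D_v^{int}$ is the set of rational points of $dK_v^{nr}$, and $I_d\cap K_v^{nr}$ maps onto $P$. By Lang's theorem there are $|H^1(\Gamma_v^{nr},P)|$ orbits under $K_v$, and each index in (iii) is $|H^0(\Gamma_v^{nr},P)|$. These two numbers are equal. $\square$

### 1.5 Counting endoscopic data

Consider the elliptic data $\mathbf G'$ with $\tilde s\in\hat T\hat\theta$, up to equivalence by elements of $\hat T$. Each identifies $W^{G'}\rtimes\Gamma$ with a subgroup $\Lambda_{G'}$ of $\mathsf W\rtimes\Gamma$. It also identifies the space $\mathcal T$ of $\tilde G'$ with that of $\tilde G$.

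A parameter $(\mu,L)$ of $\tilde G'$ has $W_L\subset W(\mu)$, by the description of roots in [I] 1.6. Its image is defined to be $(\mu,W(\mu)L)$. The same description gives $S(\mathcal X')\subset V$ when $S(\mathcal X)\subset V$ and $\mathbf G'$ is unramified outside $V$. The integrality condition on $\mu$ is the same for both spaces, by the construction of $\tilde K'_v$ in [I] 6.2.

Let $J$ be the set of pairs $j=(\mathbf G',L_j)$ such that $(\mu,L_j)$ is a parameter of $\tilde G'$, with $L_j\subset\Lambda$ elliptic. The definition [VI] 5.1 has the form
$$i(\tilde G,\tilde G')=C(\tilde G)\,\tau'(G')^{-1}|\mathrm{Out}(\mathbf G')|^{-1}.$$
Here $C(\tilde G)$ is independent of $\mathbf G'$, and $C(G)=\tau'(G)$ in the untwisted case.

Let $\varphi$ be a finitely supported function of elliptic pairs $(\mathbf G',\mathcal X')$, invariant under equivalence. Summing over equivalence classes of data, we have
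$$\sum_{\mathbf G'}\sum_{\mathcal X'\mapsto\mathcal X}\frac{i(\tilde G,\tilde G')\tau'(G')}{n(\mathcal X')}\varphi(\mathbf G',\mathcal X')=\frac{C(\tilde G)}{n(\mathcal X)}\sum_{j\in J}\varphi(j).\tag{1}$$

Proof. An equivalence class of data is a $\mathsf W$-orbit of the data above, with stabilizer of order $|W^{G'}||\mathrm{Out}(\mathbf G')|$. The class $\mathcal X'$ has $|W^{G'}|/n(\mathcal X')$ representatives. So the left side is $C(\tilde G)/|\mathsf W|$ times the sum of $\varphi$ over all $(\mathbf G',\mu',L')$ above $\mathcal X$. The $|\mathsf W|/n(\mathcal X)$ representatives of $\mathcal X$ contribute equally. $\square$

## 2. The theorem

### 2.1 The distributions

From now on $V\supset S(\mathcal X)$ and $f\in C_c^\infty(\tilde G(F_V))$.

The distribution $A^{\tilde G}(V,\mathcal X,\omega)$ is a sum over the $G(F)$-classes of elements $\eta$ of parameter $\mathcal X$. By [VI] 2.3, the term of $\eta$ vanishes unless $\eta$ is elliptic and $h^{-1}\eta h\in\tilde K^V$ for some $h\in G(\mathbb A^V)$. Its value at $f$ is then
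$$[Z_G(\eta;F):G_\eta(F)]^{-1}\,\omega(h)\,A^{G_\eta}_{unip}(V,\omega,hK^Vh^{-1}\cap G_\eta)(\mathrm{desc}_\eta f).\tag{1}$$
Descent is characterized by $I^{G_\eta}(x,\omega,\mathrm{desc}_\eta f)=I^{\tilde G}(x\eta,\omega,f)$ for $x$ regular near 1.

We use the unipotent case of Arthur's Global Theorem 1′ ([A1], proved in [A3]). For the weighted fundamental lemma on which it rests, see [CL] and [HD].

**(A)** *For an untwisted group $R$ with trivial character,*
$$A^R_{unip}(V)=\sum_{\mathbf R'\in\mathcal E(R,V)}i(R,R')\,\mathrm{transfer}(SA^{\mathbf R'}_{unip}(V)).$$
*For quasi-split $R$ this defines $SA^R_{unip}(V)$, which is stable and independent of the hyperspecial subgroups.*

Put $s_R=\tau'(R)^{-1}SA^R_{unip}(V)$.

Suppose $(G,\tilde G,\mathbf a)$ is quasi-split with inner torsion. Then $\underline{SA}^{\tilde G}(V,\mathcal X)$ is zero unless $\mathcal X$ is elliptic and integral outside $V$. In that case, take $\epsilon$ of parameter $\mathcal X$ with $G_\epsilon$ quasi-split, and put
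$$\underline{SA}^{\tilde G}(V,\mathcal X)(f)=|\Xi_\epsilon^\Gamma|^{-1}\tau'(G)\,s_{G_\epsilon}(\mathrm{desc}^{st}_\epsilon f).\tag{2}$$
Here $S^{G_\epsilon}(x,\mathrm{desc}^{st}_\epsilon f)=S^{\tilde G}(x\epsilon,f)$ for generic $x$ near 1 ([I] 4.8). This is the normalization used in [VII] 5.8. The display in [VII] 3.2 omits the exponent $-1$. It also writes $\tau$ for $\tau'$, which gives the same ratio for elliptic $\epsilon$.

Let $\mathbf G'$ have auxiliary data $\tilde G'_1,C_1,\lambda_1$. Write the transfer of $f$ as $f_1=\int_{C_1(F_V)}\varphi(z\,\cdot)\lambda_1(z)\,dz$. By definition, $\underline{SA}^{\mathbf G'}(V,\mathcal X')(f_1)$ is
$$\tau'(C_1)^{-1}\int_{C_1(F)\backslash C_1(\mathbb A)}\sum_{\mathcal X_1\mapsto\mathcal X'}\underline{SA}^{\tilde G'_1}(V,\mathcal X_1,z^V\tilde K_1'^V)\big(\varphi(z_V\,\cdot)\big)\lambda_1(z)\,dz.\tag{3}$$
Transfer at $V$ always uses the canonical adelic factor divided by the normalized factors outside $V$ ([VI] 3.6, 3.9). Transfer to a datum that is not relevant is zero.

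### 2.2 Statement

For a non-standard endoscopic triple $(R_1,R_2,j_*)$, theorem [VI] 5.6 is the following assertion.

**(NS)** *Non-standard transfer takes $s_{R_1}$ to $s_{R_2}$. That is, $s_{R_1}(\varphi_1)=s_{R_2}(\varphi_2)$ whenever $S^{R_1}(\exp X,\varphi_1)=S^{R_2}(\exp j_*X,\varphi_2)$ for regular $X$ near 0.*

**Theorem.** *Let $V\supset S(\mathcal X)$. Assume* (NS) *for those triples of 4.2 that are unramified outside $V$. Then the equality of the introduction holds.*

If $\mathcal X$ is not exceptional, [III] lemma 6.3 gives $N(R_1,R_2,j_*)<\dim G_{SC}$ for these triples. Then (NS) is among the induction hypotheses of [VI] 5.8, so the theorem contains [VII] 3.3. With inner torsion the triples are trivial and no hypothesis remains.

We may assume that $\mathcal X$ is elliptic and integral outside $V$. Otherwise the left side vanishes by 2.1 and lemma 1.4, and every $\mathcal X'$ fails the same condition. We may also assume that $\omega$ is trivial on $Z(G;\mathbb A)^\theta$. Otherwise the left side is zero ([VI] 2.3) and there is no relevant datum ([I] 2.7).

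## 3. Unipotent terms and the simply connected cover

In this section $\tilde G=G$ and $\omega$ is trivial on $\mathfrak A_G$. Let $K$ be in good position relative to a minimal Levi subgroup $M_0$. Let $d^1u$ be the invariant probability measure on the compact space $[M_0]$. For $u\in M_0(\mathbb A)$, let ${}^uK$ be the inverse image of $uKu^{-1}$ in the cover, and put ${}^u\varphi(x)=\varphi(u_V^{-1}\pi(x)u_V)$.

**Lemma.**
$$A^G_{unip}(V,\omega,K)(\varphi)=\tau'(G)\int_{[M_0]}\omega(u)\,A^{G_{SC}}_{unip}(V,{}^uK)({}^u\varphi)\,d^1u.$$

Proof. Let $M\supset M_0$ be a Levi subgroup and $M_{sc}$ its inverse image. Give $\mathfrak A_{M_{sc}}=\mathfrak A_M/\mathfrak A_G$ the quotient measure. Kottwitz's exact sequence ([K3] 2.3) reads
$$0\to X^*(G)^\Gamma\to X^*(M)^\Gamma\to X^*(M_{sc})^\Gamma\to\pi_0(Z(\hat G)^\Gamma)\to\pi_0(Z(\hat M)^\Gamma)\to1.$$
The groups $\ker^1$ of $G$ and $M$ agree ([VI] 6.1), and $\tau(M_{sc})=1$. So the image of $X^*(M)^\Gamma$ has index $\tau(G)/\tau(M)$. Taking covolumes gives $\tau'(M)=\tau'(G)\tau'(M_{sc})$.

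It follows that
$$\int_{[M]}\psi=\tau'(G)\int_{[M_0]}\int_{[M_{sc}]}\psi(\pi(x)u)\,dx\,d^1u.\tag{1}$$
Indeed, the right side is invariant under $M(\mathbb A)=\pi(M_{sc}(\mathbb A))M_0(\mathbb A)$ and has the correct mass.

Define $B^M$ by the right side of the lemma, with $M_{sc}$ in place of $G_{SC}$ and the same constant $\tau'(G)$. We prove $A^M_{unip}(V,\omega)=B^M$ by induction on $M$. Both vanish unless $\omega$ is trivial on $Z(M;\mathbb A)$, so assume that it is.

Apply (1) to $\omega$ times the truncated unipotent kernel of $\varphi\otimes1_{K^V}$. At $\pi(x)u$, this kernel is the kernel of $M_{sc}$ at $x$ for ${}^u\varphi$ and ${}^uK$, with truncation parameter shifted by $-H_{M_0}(u)$. Arthur's base point $T_0$ undergoes the same shift. Therefore
$$J^M_{unip}(\varphi,\omega)=\tau'(G)\int_{[M_0]}\omega(u)J^{M_{sc}}_{unip}({}^u\varphi;{}^uK)\,d^1u.\tag{2}$$

The coefficients are defined ([VI] 2.2) by
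$$J^M_{unip}(\varphi,\omega)=\sum_{M_0\subset M'\subset M}|W^{M'}||W^M|^{-1}J^M_{M'}(A^{M'}_{unip}(V,\omega),\varphi).\tag{3}$$
Weighted orbital integrals are compatible with the covering in the following sense. Let $\gamma$ be a unipotent distribution on $M'_{sc}(F_V)$. Then the mean of $\omega(u)J^{M_{sc}}_{M'_{sc}}(\gamma,{}^u\varphi;{}^uK)$ over $u\in M_0(F_V)$ is $J^M_{M'}(\gamma',\varphi)$, where $\gamma'(\psi)$ is the mean of $\omega(u)\gamma({}^u\psi)$. Both means are over a finite quotient. For equisingular elements this is the local form of the change of variables (1), since the weights agree. It passes to the limits defining the unipotent case; see [III] 3.3.

Expand the right side of (2) by (3) for $M_{sc}$, and take this mean first. We obtain (3) with $B^{M'}$ in place of $A^{M'}_{unip}(V,\omega)$. The terms with $M'\ne M$ agree by induction, so the last ones agree too. $\square$

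## 4. Transfer factors

### 4.1 Limit factors

Let $\mathfrak t\subset\mathrm{Lie}\,\bar T$ be the span of the coroots of $\bar G$, and $\mathfrak t_c$ its $F$-form for a section $c$. Call $X\in\mathfrak t$ *regular* if no root of $\bar G$ vanishes on it.

For $j=(\mathbf G',L_j)\in J$, fix auxiliary data. Apply 1.3(3) to $\tilde G'$ to obtain a point $d'$, and put $\epsilon=\eta_{d'}$. Fix a rational lift $\epsilon_1$ and put $R_j=G'_{1,\epsilon_1}$. Fix also an $F$-splitting $X\mapsto X_1$ of the Lie algebra extension $\mathfrak r_j\to\mathfrak g'_\epsilon$.

Let $c$ be a section of $L_j$. A rational point of $\mathbf B'_{c,d'}$ maps $\bar T_c$ onto a maximal torus of $G'_\epsilon$ by an isogeny. Let $\bar T_{c,1}$ be the fibre product with $R_j$. For $x_1\in\bar T_{c,1}(F_v)$ above a generic $x$, and $b\in\mathbf B_c(F_v)$, the elements $x_1\epsilon_1$ and $b(x)$ correspond. Write $\Delta_{j,v}(x_1,b)$ for their transfer factor. The local factors are normalized so that their product is the canonical one.

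With $D(x)$ the Weyl discriminant of $b(x)$ at $V$, the definition of transfer becomes
$$S^{\tilde G'_1}(x_1\epsilon_1,f_1)=D(x)^{1/2}\int_{\mathbf B_c(F_V)}\Delta_{j,V}(x_1,b)f(b(x))\,db.\tag{1}$$
The constants $d_\theta^{1/2}$ in that definition have product 1 over $V$.

Use global $a$-data and $\chi$-data for $\bar T_c$, with $\chi_\alpha=1$ on asymmetric orbits. The definition of the factors ([I] 2.2, [VI] 3.6) gives
$$\Delta_{j,v}(x_1,b)=\delta_v(b)\,\lambda_v(x_1)\prod_\alpha\chi_{\alpha,v}(r_\alpha(x)).\tag{2}$$

The product over $\alpha$ is the term $\Delta_{II}$. It runs over certain Galois orbits of restricted roots, and $\chi_{\alpha,v}$ is the component above $v$ of a Hecke character of $F_\alpha$. It is trivial on the squares of $F_v^\times$. Up to constants in $F_\alpha^\times$, the function $r_\alpha(x)$ is $N\alpha(x\mu)\pm1$ or $N\alpha(x\mu)^2-1$.

The rest of (2) is the cohomological pairing, in which $x_1$ enters multiplicatively. It is paired with the restriction of a cocycle of the global Weil group. So $\lambda=\prod_v\lambda_v$ is an automorphic character of $\bar T_{c,1}$, and $\delta_v(b)$ is independent of $x_1$.

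Formula (2) extends the factor to all $x$ for which $G_{b(x)}$ is a torus. For regular $X\in\mathfrak t_c(F)$, put
$$\Delta^0_{j,v}(X,b)=\lim_{t\to0}\Delta_{j,v}(\exp(t^2X_1),b).$$

**Lemma.** *The limit exists. For generic $x_1\in\bar T_{c,1}(F)$ and all $b\in\mathbf B_c(\mathbb A)$,*
$$\prod_v\Delta^0_{j,v}(X,b_v)=\prod_v\Delta_{j,v}(x_1,b_v).$$

Proof. The series $r_\alpha(\exp tX)\in F_\alpha[[t]]$ is nonzero. Let $r_\alpha^0$ be its leading coefficient. By (2), the limit is $\delta_v(b)\prod_\alpha\chi_{\alpha,v}(r^0_\alpha)$. Its ratio to $\Delta_{j,v}(x_1,b)$ is
$$\lambda_v(x_1)^{-1}\prod_\alpha\chi_{\alpha,v}(r^0_\alpha/r_\alpha(x)).$$
These are values of automorphic characters at rational points. Almost all equal 1, and their product is 1. $\square$

### 4.2 Local descent

Let $\bar J$ be the analogue of $J$ for the untwisted group $\bar G_{SC}$ and the parameter of 1. Its elements are elliptic endoscopic data $H$, each with a subgroup $L_H\subset\Lambda$. They are also data for every $G_{d,SC}$, and need no auxiliary extension. So 4.1 defines factors $\Delta^0_{H,v}$ on $\mathbf B_{c,d}(F_v)$.

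(1) The quasi-split group $H$ depends only on $L_H$.

Indeed, its roots are the roots of $\bar G$ whose reflections lie in $L_H$, and $L_H$ gives the Galois action. For $v\notin V$, the datum is unramified exactly when $L_H$ contains inertia.

In [W1] 3.5–3.6, a datum $H_j\in\bar J$ with $L_{H_j}=L_j$ is attached to each $j$. The groups $H_{j,SC}$ and $R_{j,SC}$ form a non-standard triple, in which $j_*$ identifies both Cartan subalgebras with the same subspace of $\mathfrak t$.

The descent theorem ([W1] 3.9 at finite places, [V] 4.1 at infinite places) is as follows. Fix $d\in\mathbf D(F_v)$. For $b$ above $d$ and $X$ near 0, the factor $\Delta_{j,v}(\exp X_1,b)$ is $e^{\beta_{j,v}(X_1)}$ times a Lie algebra transfer factor for $(H_j,G_{d,SC})$. Here $\beta_{j,v}$ is a linear form which vanishes on the derived algebra of $\mathfrak r_j$, and is zero at finite places.

Lie algebra factors are invariant under $X\mapsto t^2X$, and $\mathbf D(F_v)/G(F_v)$ is finite. Writing $\beta_j=\sum_v\beta_{j,v}$, we get:

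(2) On $\mathbf B_{c,d}(F_v)$, the factor $\Delta^0_{j,v}$ is a constant multiple of $\Delta^0_{H_j,v}$.

(3) $\Delta_{j,V}(\exp X_1,b)=e^{\beta_j(X_1)}\Delta^0_{j,V}(X,b)$ as soon as the eigenvalues of $X$ are small at $V$, with a bound independent of $c$.

The same holds for the data $H$, with linear forms $\beta_H$. The unramified complement is [W1] 5.9, in which the central topologically unipotent part of $\eta_d$ is absorbed into the exponential:

(4) Let $v\notin V$ and $d\in\mathbf D_v^{int}$. Suppose that $\mathbf G'$ and its auxiliary data are unramified at $v$, and that $\tilde K'_{1,v}$ meets the stable class of $\epsilon_1$. If $\Delta_{j,v}$ is normalized by $(\tilde K_v,\tilde K'_{1,v})$ and $\Delta_{H_j,v}$ by $K_d$, the constant in (2) is 1.

### 4.3 Ramified data

Put $G_\sharp=G/Z(G)^\theta$. By [I] 2.7, replacing $b$ by $bu$, with $u\in G_\sharp(F_v)$, multiplies $\Delta_{j,v}$ by a character $\omega_\sharp(u)$. For a datum $H$ of $G_{d,SC}$, these characters form an automorphic character $\omega_H$ of $G_{d,AD}(\mathbb A)$.

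For $v\notin V$, let $U_v=(T_0/Z(G)^\theta)(\mathfrak o_v)$. It normalizes $K_v$ and $\tilde K_v$, since its elements lift to $T_0(\bar{\mathfrak o}_v)$.

**Lemma.** *If $\mathbf G'$ is ramified at $v\notin V$, then $\int_{\mathbf B_c(F_v)}\Delta^0_{j,v}\,\phi=0$ for every $U_v$-invariant test function $\phi$.*

Proof. If the integral is nonzero, $\omega_\sharp$ is trivial on $U_v$. By class field theory for unramified tori, its cocycle is then trivial on inertia.

Let $(g,w)\in\mathcal G'$, with $w$ in inertia. Write $g=z\pi(g_{sc})$ with $z\in Z(\hat G)$, and $s_{sc}\hat\theta(g_{sc})s_{sc}^{-1}=a\,g_{sc}$. The value of the cocycle at $w$ is the image of $(z,a)$ in $Z(\hat G_\sharp)$. By the description of that group in [I] 2.7, triviality means that the decomposition can be chosen with $z\in\hat T^{\hat\theta,0}$ and $a=1$.

The fixed group of $s_{sc}\hat\theta$ in $\hat G_{SC}$ is connected, by Steinberg's theorem. Hence $g\in\hat G'$ and $(1,w)\in\mathcal G'$. So $\mathbf G'$ is unramified. $\square$

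### 4.4 Strongly regular classes

The following result is due to Kottwitz and Shelstad ([KS] 6.4 and 7.2–7.4, with the signs of [KS2]). For general twisted spaces see [Lab].

**(KS)** *Let $\mathcal C\subset\tilde G$ be a geometric conjugacy class which is defined over $F$, strongly regular and elliptic. For $\mathbf f\in C_c^\infty(\tilde G(\mathbb A))$,*
$$\int_{\mathfrak A_{\tilde G}G(F)\backslash G(\mathbb A)}\sum_{\gamma\in\mathcal C(F)}\mathbf f(g^{-1}\gamma g)\omega(g)\,dg=\sum_{\mathbf G'}i(\tilde G,\tilde G')\tau'(G')\sum_\delta S^{\tilde G'_1}(\delta_1,\mathbf f_1).$$
*Here $\mathbf G'$ runs over the classes of elliptic data, $\delta$ runs over the stable classes of $\tilde G'(F)$ above $\mathcal C$, and $\delta_1$ is a rational lift.*

The set $\mathcal C(F)$ may be empty. To isolate one class from the sum over all classes, multiply $\mathbf f$ by a suitable function of the invariants.

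**Corollary.** *Let $c$ be a section of $\Lambda$ with elliptic image, let $X\in\mathfrak t_c(F)$ be regular, and let $\phi\in C_c^\infty(\mathbf B_c(\mathbb A))$. Then*
$$\int_{\mathfrak A_{\tilde G}G(F)\backslash G(\mathbb A)}\sum_{b\in\mathbf B_c(F)}\phi(bg)\omega(g)\,dg=C(\tilde G)\sum_{\substack{j\in J\\ L_j\supset c(\Gamma)}}\int_{\mathbf B_c(\mathbb A)}\Delta^0_j(X,b)\phi(b)\,db.$$

Proof. The group $\bar T_c(F)$ is Zariski dense, so it contains an $x$ such that $x\mu$ has trivial stabilizer in $\mathsf W$. Then $b\mapsto b(x)$ is an $F$-isomorphism from $\mathbf B_c$ onto a class $\mathcal C$ as in (KS), of parameter $(x\mu,c(\Gamma))$. This class is closed, so $\phi$ extends to some $\mathbf f$.

By 1.5(1), the right side of (KS) is $C(\tilde G)$ times a sum over the data with $\Lambda_{G'}\supset c(\Gamma)$. These correspond bijectively to the $j$ of the statement, through $L_j=W^{G'}(\mu)c(\Gamma)$. The term of $j$ is $\int\Delta_j(x_1,b)\phi(b)\,db$, because discriminants satisfy the product formula. Now apply lemma 4.1. $\square$

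## 5. Descent of the two sides

Let $\bar J_V$ consist of the $H\in\bar J$ that are unramified outside $V$. Let $J_V$ consist of the $j\in J$ for which both $\mathbf G'$ and $H_j$ are unramified outside $V$. Both sets are finite, by Hermite's theorem.

### 5.1 The left side

Let $\dot{\mathbf D}$ represent the $G(F)$-orbits of those $d\in\mathbf D(F)$ for which $h^{-1}\eta_dh\in\tilde K^V$ for some $h\in G(\mathbb A^V)$. It is finite ([VI] 2.1). Choose $h$ so that $K_d^V=hK^Vh^{-1}\cap G_d(\mathbb A^V)$ is in good position, and put $f_d=\omega(h)\,\mathrm{desc}_{\eta_d}f$.

The group $Z_G(\eta_d;F)/I_d(F)$ acts freely on the fibre in 1.3(1). So 2.1(1) gives
$$A^{\tilde G}(V,\mathcal X,\omega)(f)=\frac{|W_\Lambda|}{n(\mathcal X)}\sum_{d\in\dot{\mathbf D}}\frac{A^{G_d}_{unip}(V,\omega,K_d^V)(f_d)}{[I_d(F):G_d(F)]}.$$

Let $f_d^H$ be the transfer of $f_d\circ\pi$ to $H\in\bar J_V$, for the factor determined by $K_d^V$. Conjugating the function by $u_V$ multiplies this transfer by $\omega_H(u_V)^{-1}$. Conjugating the compact subgroup by $u^V$ multiplies it by $\omega_H(u^V)^{-1}$. Put
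$$m(d,H)=[I_d(F):G_d(F)]^{-1}\int_{[G_d]}\omega(u)\omega_H(u)^{-1}\,du.$$

Apply the lemma of section 3 to $G_d$, then (A) and 1.5(1) to $G_{d,SC}$, for which $C(G_{d,SC})=1$. By formula (1) of section 3, $\tau'(G_d)$ times the resulting integral over $[M_0]$ is the integral in $m(d,H)$. We obtain
$$A^{\tilde G}(V,\mathcal X,\omega)(f)=\frac1{n(\mathcal X)}\sum_{H\in\bar J_V}|W_{L_H}|\sum_{d\in\dot{\mathbf D}}m(d,H)\,s_H(f_d^H).\tag{1}$$

### 5.2 The right side

Only the $j\in J_V$ contribute. For these, take auxiliary data unramified outside $V$. By lemma 1.4(ii), the stable class of $\epsilon$ meets $\tilde K'_v$ for every $v\notin V$. So we may choose each $\tilde K'_{1,v}$ to meet the stable class of $\epsilon_1$. Put $f_j=\mathrm{desc}^{st}_{\epsilon_1}f_1$.

Consider 2.1(3). The lifts of $(\mu,L_j)$ to $\tilde G'_1$ form a $C_1(F)$-torsor. The stabilizer of $(\mu,L_j)$ in $W^{G'}$ acts on this torsor. Its orbits are the $\mathcal X_1$, with stabilizers of order $n(\mathcal X_1)$. By 1.3(1), the sum over $\mathcal X_1$ with weights $|\Xi^\Gamma|^{-1}$ is therefore $|W_{L_j}|/n(\mathcal X')$ times a sum over $C_1(F)$.

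This sum unfolds the integral to $C_1(\mathbb A)$. Integrality then confines $z^V$ to the maximal compact subgroup, which has volume 1. Since $\tau'(G'_1)=\tau'(C_1)\tau'(G')$, we find
$$\underline{SA}^{\mathbf G'}(V,\mathcal X')(f_1)=\tau'(G')\,n(\mathcal X')^{-1}|W_{L_j}|\,s_{R_j}(f_j).$$
By 1.5(1), the value at $f$ of the right side of the theorem is
$$\frac{C(\tilde G)}{n(\mathcal X)}\sum_{j\in J_V}|W_{L_j}|\,s_{R_j}(f_j).\tag{1}$$

### 5.3 The identity to be proved

Let $\mathcal L=\{L_H:H\in\bar J_V\}$. For an open subgroup $L\subset\Lambda$ mapping onto $\Gamma$, put $\mathfrak c_L=\mathfrak t/W_L$, with the $F$-structure given by $L/W_L=\Gamma$.

For $L\in\mathcal L$, this is an affine space. It is the Chevalley quotient of $\mathfrak h$ whenever $L_H=L$. When $L_j=L$, the Chevalley quotient of $\mathfrak g'_\epsilon$ is $\mathfrak z(\bar G)\times\mathfrak c_L$. We can thus define two functions near 0 on the $W_L$-regular part of $\mathfrak c_L(F_V)$:
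$$\Phi_L(X)=\sum_{\substack{H\in\bar J_V\\L_H=L}}\ \sum_{d\in\dot{\mathbf D}}m(d,H)\,e^{-\beta_H(X)}S^H(\exp X,f_d^H),$$
$$\Psi_L(X)=C(\tilde G)\sum_{\substack{j\in J_V\\L_j=L}}e^{-\beta_j(X_1)}S^{R_j}(\exp X_1,f_j).$$
Both are continuous there.

**Proposition.** *For every $L\in\mathcal L$, we have $\Phi_L=\Psi_L$ near 0.*

## 6. Proof of proposition 5.3

Fix an open neighbourhood $\Omega$ of 0 in $\mathfrak c_\Lambda(F_V)$ on which 4.2(3) and the descent identities of 2.1 hold, for the finitely many $j$, $H$ and $d$ involved. Call $X$ *small* if its image lies in $\Omega$.

### 6.1 A linear relation

**Lemma.** *Let $c$ be a section of $\Lambda$ with elliptic image, and let $X\in\mathfrak t_c(F)$ be regular and small. There are numbers $a(L)>0$ such that*
$$\sum_{L\in\mathcal L,\ L\supset c(\Gamma)}a(L)\big(\Phi_L(X)-\Psi_L(X)\big)=0.$$

Proof. We compute both sides of corollary 4.4 for one test function.

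*The numbers $a(L)$.* Put $Y=\ell^2X$, where $\ell$ is a positive integer. For $v\notin V$ and $d\in\mathbf D_v^{int}$, let $\mathfrak k_d\subset\mathfrak g_{d,SC}(F_v)$ be the lattice attached to $K_d$. Let $H\in\bar J_V$ satisfy $L_H\supset c(\Gamma)$, and let $\mathfrak k_H$ be a hyperspecial lattice. With the factor normalized by $K_d$, the fundamental lemma reads
$$\int_{\mathbf B_{c,d}(F_v)}\Delta^0_{H,v}(X,b)\,1_{\mathfrak k_d}(\iota_bY)\,db=|D^{\bar{\mathfrak g}}(Y)|_v^{-1/2}S^{\mathfrak h}(Y,1_{\mathfrak k_H}).\tag{1}$$
It holds for all $v$ of large residue characteristic ([N], [W2]). At the other places it holds for $Y$ near 0, by the group version [Ha]. Choose $\ell$ so that $Y$ has integral eigenvalues and (1) holds at every $v\notin V$.

By 4.2(1), the right side of (1) depends on $(H,d)$ only through $L=L_H$. Call it $a_v(L)$. It is positive, since the Kostant section gives a point of $\mathfrak k_H$ in the stable class of $Y$. It equals 1 for almost all $v$. Put $a(L)=\prod_{v\notin V}a_v(L)$.

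*The test function.* Put
$$\phi_V(b)=D(\exp X)^{1/2}f(b(\exp X)).$$
For $v\notin V$ and $b$ above $d$, put $\phi_v(b)=1_{\mathfrak k_d}(\iota_bY)$ if $d\in\mathbf D_v^{int}$, and $\phi_v(b)=0$ otherwise.

The maps $b\mapsto b(\exp X)$ and $b\mapsto(\eta_b,\iota_bY)$ are finite coverings of closed orbits. So these functions have compact support, and $\phi_v$ is the characteristic function of $\mathbf B_c(\mathfrak o_v)$ for almost all $v$. Their product is a test function $\phi$. Each $\phi_v$ with $v\notin V$ is invariant under $K_v$ and $U_v$.

*The right side of corollary 4.4.* Let $v\notin V$. If $\mathbf G'$ is ramified at $v$, the local integral vanishes by lemma 4.3. Otherwise, by 1.3(2) and lemma 1.4(i), it equals
$$\sum_{d\in\mathbf D_v^{int}/K_v}[I_d(F_v):G_d(F_v)]^{-1}\int_{\mathbf B_{c,d}(F_v)}\Delta^0_{j,v}(X,b)\,1_{\mathfrak k_d}(\iota_bY)\,db.$$
If $H_j$ is ramified at $v$, each integral vanishes, by 4.2(2) and lemma 4.3 for $G_{d,SC}$. So only the $j\in J_V$ remain. For these, each integral equals $a_v(L_j)$, by 4.2(4) and (1). By lemma 1.4(iii), so does the sum.

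At $V$ we use 4.2(3) and 4.1(1), which extends by continuity to $x=\exp X$. The integral there is $e^{-\beta_j(X_1)}S^{R_j}(\exp X_1,f_j)$. The right side of the corollary is therefore
$$\sum_{L\supset c(\Gamma)}a(L)\Psi_L(X).$$

*The left side of corollary 4.4.* Group the points of $\mathbf B_c(F)$ by their images in $\mathbf D(F)$ and unfold. We get
$$\sum_{d\in\mathbf D(F)/G(F)}\frac1{[I_d(F):G_d(F)]}\int_{G_d(\mathbb A)\backslash G(\mathbb A)}\int_{[G_d]}\sum_{b\in\mathbf B_{c,d}(F)}\phi(bug)\,\omega(ug)\,du\,dg.$$
Convergence is absolute because $c(\Gamma)$ is elliptic.

The inner integral is unchanged if we replace $u$ by $\pi(y)u$ and integrate over $y\in[G_{d,SC}]$, which has volume 1. Corollary 4.4 for the untwisted group $G_{d,SC}$ evaluates the integral in $y$ as the finite sum
$$\sum_{H\in\bar J,\ L_H\supset c(\Gamma)}\omega_H(u)^{-1}\int_{\mathbf B_{c,d}(\mathbb A)}\Delta^0_H(X,b)\phi(bg)\,db.$$
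After integration in $u$, the left side becomes
$$\sum_{d,H}m(d,H)\int_{G_d(\mathbb A)\backslash G(\mathbb A)}\omega(g)\int_{\mathbf B_{c,d}(\mathbb A)}\Delta^0_H(X,b)\phi(bg)\,db\,dg.\tag{2}$$
Here we keep only the pairs with $m(d,H)\neq0$, that is, those with $\omega_H=\omega$ on $G_d(\mathbb A)$.

Each double integral factors over the places. The factor outside $V$ vanishes unless $d$ is represented in $\dot{\mathbf D}$. In that case lemma 1.4(i) confines $g_v$ to $G_d(F_v)h_vK_v$, of quotient volume 1. The factor at $v$ is then zero if $H$ is ramified at $v$, by lemma 4.3. For $H\in\bar J_V$ it is $\omega(h_v)a_v(L_H)$, by (1).

The factor at $V$ is
$$\sum_{b\in\mathbf B_{c,d}(F_V)/G_d(F_V)}\Delta^0_{H,V}(X,b)\,I^{\tilde G}(b(\exp X),\omega,f).$$
Multiply it by $\omega(h)$ and descend to $G_d$. By 4.1(1) and 4.2(3) for $G_{d,SC}$, the result is $e^{-\beta_H(X)}S^H(\exp X,f_d^H)$. Hence (2) equals $\sum_{L\supset c(\Gamma)}a(L)\Phi_L(X)$. $\square$

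### 6.2 Separation of the groups $L$

Let $\Omega_L\subset\mathfrak c_L(F_V)$ be the open set of small regular points. It is dense among the small $W_L$-regular points. So it suffices to show that $E_L=\Phi_L-\Psi_L$ vanishes on $\Omega_L$. Suppose not, and take $L\in\mathcal L$ maximal such that $E_L$ is not identically zero on $\Omega_L$.

Choose an open normal subgroup $\Gamma_0$ of $\Gamma$ which acts trivially on $X_*(T^*)$ and lies in every member of $\mathcal L$. It is normal in $\mathsf W\rtimes\Gamma$. Only finitely many groups $L'$ satisfy $\Gamma_0\subset L'\subsetneq L$ and map onto $\Gamma$. For each of them, $\mathfrak c_{L'}$ is geometrically irreducible, and $\mathfrak c_{L'}\to\mathfrak c_L$ has degree $[W_L:W_{L'}]\ge2$. The images of the sets $\mathfrak c_{L'}(F)$ therefore form a thin subset $Z$ of $\mathfrak c_L(F)$.

Hilbert's theorem with weak approximation says that the complement of a thin subset of $F^n$ is dense in $F_V^n$ ([E]; [Se] 3.5). So there is a point $y\in\mathfrak c_L(F)\cap\Omega_L$ with $y\notin Z$ and $E_L(y)\ne0$.

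Take $X\in\mathfrak t(\bar F)$ above $y$. Its stabilizer in $L$ meets $\mathsf W$ trivially, because $X$ is regular. It maps onto $\Gamma$, because $y$ is rational. So it is the image of a section $c$, and $X\in\mathfrak t_c(F)$.

The point $X$ defines a rational point of $\mathfrak c_{L'}$ above $y$, for $L'=c(\Gamma)\Gamma_0$. Since $y\notin Z$, we have
$$c(\Gamma)\Gamma_0=L.$$
Hence $c(\Gamma)$ is elliptic, and a member of $\mathcal L$ contains $c(\Gamma)$ if and only if it contains $L$. By maximality of $L$, lemma 6.1 reduces to $a(L)E_L(y)=0$. This contradiction proves the proposition. $\square$

## 7. Proof of theorem 2.2

For $L\in\mathcal L$, let $H_L$ be the group given by 4.2(1). The stable distribution $s_{H_{L,SC}}$ has unipotent support. It is thus a linear form on germs at 0 of the functions $X\mapsto S^{H_{L,SC}}(\exp X,\varphi)$.

Consider a function on $\mathfrak c_L(F_V)$ whose restriction to the Chevalley quotient of $\mathfrak h_{L,SC}$ is such a germ. We write $\sigma_L$ of the function for the value of this linear form on the restriction. The forms $\beta_H$ and $\beta_j$ vanish under this restriction.

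### 7.1 Stable coefficients and the cover

**Lemma.** *Let $R$ be quasi-split and unramified outside $V$, with $V\supset V_{ram}(R_{SC})$. Then $s_R(\varphi)=s_{R_{SC}}(\varphi\circ\pi)$.*

Proof. We argue by induction on $\dim R_{SC}$. Apply sections 5 and 6 to $\tilde G=G=R$, with $\omega=1$ and the parameter of 1. Here $\mathbf D$ is a point and lemma 1.4 is trivial, so the bound on residue characteristics concerns only $R_{SC}$.

The expressions 5.1(1) and 5.2(1) are equal, by the definition of $SA^R_{unip}(V)$. Group their terms according to $L$.

If $L\neq\Lambda$, the induction hypothesis applies to the groups $H$ and $R_j$, and all of them have simply connected cover $H_{L,SC}$. By 1.1(1), the two contributions are the same multiple of $\sigma_L(\Phi_L)$ and of $\sigma_L(\Psi_L)$. They agree by proposition 5.3.

If $L=\Lambda$, only the principal data occur. Their contributions are $\tau'(R)s_{R_{SC}}(\varphi\circ\pi)$ and $\tau'(R)s_R(\varphi)$, which must therefore agree. $\square$

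### 7.2 End of the proof

Return to $(G,\tilde G,\mathbf a)$. By lemma 7.1 and 1.1(1), formula 5.1(1) becomes
$$A^{\tilde G}(V,\mathcal X,\omega)(f)=\frac1{n(\mathcal X)}\sum_{L\in\mathcal L}|W_L|\,\sigma_L(\Phi_L).$$
In 5.2(1), use lemma 7.1 to pass from $R_j$ to $R_{j,SC}$, and then (NS) to pass to $H_{L_j,SC}$. The right side of the theorem becomes
$$\frac1{n(\mathcal X)}\sum_{L\in\mathcal L}|W_L|\,\sigma_L(\Psi_L).$$
The two expressions are equal by proposition 5.3. $\square$

### 7.3 Consequences

Let $V\supset S(\mathcal X)$. In the quasi-split case with inner torsion, the theorem shows that $\underline{SA}^{\tilde G}(V,\mathcal X)$ satisfies the recursion defining $SA^{\tilde G}(V,\mathcal X)$. The two are therefore equal, and the latter is stable. For a general triple and non-exceptional $\mathcal X$, the theorem then reads
$$A^{\tilde G}(V,\mathcal X,\omega)=A^{\tilde G,\mathcal E}(V,\mathcal X,\omega).$$
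The extension of these consequences to smaller sets $V$ uses the splitting formulas of [VII], section 2. That step is independent of the main theorem and is not reconsidered here.

## Bibliography

[A1] J. Arthur: *A stable trace formula I. General expansions*, J. Inst. Math. Jussieu 1 (2002)

[A2] J. Arthur: *A stable trace formula II. Global descent*, Invent. Math. 143 (2001)

[A3] J. Arthur: *A stable trace formula III. Proof of the main theorems*, Ann. of Math. 158 (2003)

[CL] P.-H. Chaudouard, G. Laumon: *Le lemme fondamental pondéré I*, Compositio Math. 146 (2010); *II*, Ann. of Math. 176 (2012)

[E] T. Ekedahl: *An effective version of Hilbert's irreducibility theorem*, Progr. Math. 91 (1990)

[Ha] T. Hales: *On the fundamental lemma for standard endoscopy: reduction to unit elements*, Canad. J. Math. 47 (1995)

[HD] C. Halleck-Dubé: *The weighted fundamental lemma for non-split groups*, arXiv:2611.26750

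[K1] R. Kottwitz: *Rational conjugacy classes in reductive groups*, Duke Math. J. 49 (1982)

[K2] R. Kottwitz: *Stable trace formula: elliptic singular terms*, Math. Ann. 275 (1986)

[K3] R. Kottwitz: *Stable trace formula: cuspidal tempered terms*, Duke Math. J. 51 (1984)

[KS] R. Kottwitz, D. Shelstad: *Foundations of twisted endoscopy*, Astérisque 255 (1999)

[KS2] R. Kottwitz, D. Shelstad: *On splitting invariants and sign conventions in endoscopic transfer*, arXiv:1201.5658

[Lab] J.-P. Labesse: *Stable twisted trace formula: elliptic terms*, J. Inst. Math. Jussieu 3 (2004)

[Li] W.-W. Li: *Stabilization of the trace formula for metaplectic groups*, arXiv:2109.06581

[N] Ngô Bao Châu: *Le lemme fondamental pour les algèbres de Lie*, Publ. Math. IHÉS 111 (2010)

[Oe] J. Oesterlé: *Nombres de Tamagawa et groupes unipotents en caractéristique p*, Invent. Math. 78 (1984)

[Se] J.-P. Serre: *Topics in Galois theory*, Jones and Bartlett (1992)

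[W1] J.-L. Waldspurger: *L'endoscopie tordue n'est pas si tordue*, Memoirs AMS 908 (2008)

[W2] J.-L. Waldspurger: *Endoscopie et changement de caractéristique*, J. Inst. Math. Jussieu 5 (2006)

[W3] J.-L. Waldspurger: *Le lemme fondamental implique le transfert*, Compositio Math. 105 (1997)

[I], [III], [V], [VII] J.-L. Waldspurger: *Stabilisation de la formule des traces tordue I, III, V, VII*, arXiv:1401.4569, 1402.2753, 1404.2402, 1409.0960

[VI] C. Moeglin, J.-L. Waldspurger: *Stabilisation de la formule des traces tordue VI*, arXiv:1406.2257

The last five articles are collected in Progr. Math. 316–317 (2016). Paragraph numbers refer to the preprints.
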